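\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{algorithmic, algorithm}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\title{Universal Constrained Coding with Worst-Case Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The universal framework of Bar-Lev, Kobovich, Leitersdorf, and Yaakobi turns an injective step function on the forbidden words into an encoder for a parametric constraint. For length $n$, alphabet size $q$, and redundancy $r$, it takes at most $q^r$ iterations \emph{on average}, but a single message may take exponentially many. Under the same hypotheses and with the same redundancy, we obtain $O(nq^r)$ iterations for \emph{every} message. The code depends on a public key that is drawn once. Every key gives a correct code with the original average iteration bound, and all but an exponentially small fraction of keys give the worst-case bound. For black-box encoders, we prove that a key is necessary and that, for $r=o(n)$, our number of calls is optimal up to a factor of $2+o(1)$. If the constraint has slightly more words than there are messages, we also remove the need for a step function.

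For constraints described by explicit patterns, we give a deterministic construction that needs no key and runs in worst-case polynomial time for every $r$. It covers all the concrete local and global constraints treated in the original framework. For repeat-free codes with window length $a\log n$, $1<a<2$, it lowers the redundancy of efficient encoding from $O(n^{(4-a)/3})$ to $\Theta(n^{2-a})$, which we show is optimal including the leading constant.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A constrained code maps arbitrary data to words that a storage or communication channel can handle reliably. When the constraint is given by a fixed finite graph, state splitting yields efficient encoders at rates approaching capacity~\cite{ACH}. Many constraints in DNA storage are instead \emph{parametric}: they change with the block length $n$, as when no window of length $2\log n$ may occur twice. Such constraints have usually been handled one at a time by sequence replacement, with a separate termination argument for each~\cite{WI,LY,EGYM,YBMY}.

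Bar-Lev, Kobovich, Leitersdorf, and Yaakobi~\cite{BKLY} unified these constructions. Their encoder embeds the message in a set of starting words, and applies an injective step function until the constraint holds. Different messages follow disjoint paths, so the average number of iterations is at most $q^r$. This result has three limitations. It gives no useful bound for an individual message, although real data need not be uniformly distributed. It requires a step function to be designed for the constraint. Finally, its bound is exponential in the redundancy.

To the best of our knowledge, the general methods with worst-case guarantees all need more information about the constraint. Enumerative coding~\cite{Cover} needs the number of valid completions of each prefix. Ryabko~\cite{Ryabko} computes these numbers by dynamic programming, at a cost that is exponential in the window length. In recent work on edit-correcting codes, Gabrys, Singhvi, and Yaakobi~\cite{GSY} replace them by signed lower bounds that are additive over the prefix tree. None of these methods applies when only a step function and a membership test are given.

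In this work, we address all three limitations. Our contributions are as follows:
\begin{enumerate}
\item \textbf{Worst-Case Framework:} Construction~\ref{const:universal} has the hypotheses and the redundancy of the main construction of~\cite{BKLY}, and encodes and decodes every message in $O(nq^r)$ iterations. For binary codes with one redundancy bit, $n$ iterations suffice, whereas the original encoder may need $2^{n-1}$. The price is a random public key, fixed when the code is designed, and nearly linear extra time per iteration.
\item \textbf{Optimality:} Theorem~\ref{the:lower} shows that a black-box encoder without a key needs exponentially many calls. It also shows that no key of subexponential length improves our bound by more than a factor of $2+o(1)$.
\item \textbf{Encoding Without a Step Function:} Construction~\ref{const:indicator} encodes $k$ symbols into any constraint with at least $(1+\varepsilon)q^k$ words, using a key and $O(nq^r/\varepsilon^2)$ membership tests.
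\item \textbf{Encoding Without a Key:} Construction~\ref{const:patterns} is deterministic and runs in worst-case polynomial time when the constraint is a list of simple patterns. It applies even when a random word contains many forbidden patterns.
\item \textbf{Local and Global Constraints:} We obtain deterministic worst-case encoders for every concrete constraint in~\cite{BKLY}, with the same or shorter windows. For the repeat-free constraint, we attain asymptotically optimal redundancy for all logarithmic window lengths $\ell\ge\log n+\log\log n+\omega(1)$.
\end{enumerate}

Section~\ref{sec:universal} presents the general constructions and the lower bounds. Sections~\ref{sec:local} and~\ref{sec:global} treat local and global constraints, and Section~\ref{sec:conclusion} concludes.

\section{Worst-Case Universal Framework}
\label{sec:universal}

We first recall the setting of~\cite{BKLY}. We then state the main construction, analyze it, and prove that it is nearly optimal. The section ends with two extensions.

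\subsection{Definitions and Preliminaries}

The alphabet $\Sigma$ has fixed size $q\ge2$, and $\log$ has base $q$. We write $\cC=\cC(n)\subseteq\Sigma^n$ for the constraint, $\overline{\cC}$ for its complement, and $N=q^n$. For $1\le k<n$, an \emph{encoder} with redundancy $r=n-k$ is an injection $\Sigma^k\to\cC$, and a \emph{decoder} inverts it on its image. Time is measured on a random-access machine. The following definition collects the hypotheses of~\cite[Construction~1]{BKLY}.

\begin{definition}[Step System]
A \emph{step system} for $\cC$ consists of a set $S\subseteq\Sigma^n$ with $\abs{\cC}\ge\abs{S}\ge q^k$, and injections $\psi:\Sigma^k\to S$ and $\varphi:\overline{\cC}\to\overline{S}$. We let $T$ bound the time needed to evaluate $\psi$, $\varphi$, their inverses, and the indicators of $S$ and $\cC$.
\end{definition}

The encoder of~\cite{BKLY} starts from $\psi(\bv{x})$ and applies $\varphi$ until it reaches $\cC$. To see that this can be slow, identify $\Sigma^n$ with $\{0,\dots,N-1\}$ and take
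\[
\cC=\{y: y\ge N-q^k\},\qquad S=\{0\}\cup\{y:y>N-q^k\},\qquad \varphi(y)=y+1 .
\]
The message embedded at $0$ needs $q^n-q^k$ iterations. We will break up such paths with the following tool.

\begin{definition}[Scrambler]
An \emph{$L$-scrambler} is a permutation $\pi$ of $\Sigma^n$, specified by a random \emph{key}, with the following property. Consider any deterministic procedure that evaluates $\pi$ at no more than $L$ adaptively chosen words, and then accepts or rejects. Its acceptance probability is at most $q^{-2n}$ larger than it would be for a uniformly random permutation.
\end{definition}

The procedure may have unlimited running time, so no cryptographic assumption is involved. The key is part of the description of the code and is never transmitted. Once it is fixed, all of our algorithms are deterministic.

\subsection{Proposed Construction}

Algorithms~\ref{alg:enc} and~\ref{alg:dec} apply the same scrambler before every test of the constraint. Guided scrambling~\cite{FGKM} also tries several scrambled candidates, but it spends redundancy to record which one was chosen. Here nothing has to be recorded, because the decoder can still recognize the starting set. The loop is also related to cycle walking in cryptography~\cite{BR}, for which worst-case variants were studied in~\cite{MY}.

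\begin{algorithm}[t]
\begin{algorithmic}[1]
\REQUIRE $\bv{x}\in\Sigma^k$.
\STATE $\bv{y}\gets\pi(\psi(\bv{x}))$.
\WHILE{$\bv{y}\notin\cC$}
\STATE $\bv{y}\gets\pi(\varphi(\bv{y}))$.
\ENDWHILE
\RETURN $\bv{y}$.
\end{algorithmic}
\caption{Scrambled Encoder}
\label{alg:enc}
\end{algorithm}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\REQUIRE An output $\bv{y}$ of Algorithm~\ref{alg:enc}.
\STATE $\bv{v}\gets\pi^{-1}(\bv{y})$.
\WHILE{$\bv{v}\notin S$}
\STATE $\bv{v}\gets\pi^{-1}(\varphi^{-1}(\bv{v}))$.
\ENDWHILE
\RETURN $\psi^{-1}(\bv{v})$.
\end{algorithmic}
\caption{Scrambled Decoder}
\label{alg:dec}
\end{algorithm}

\begin{construction}[Worst-Case Universal]
\label{const:universal}
Let a step system for $\cC$ be given. Let $\delta\in[q^{-r},1)$ be a lower bound on $\abs{\cC}/N$; one may always take $\delta=q^{-r}$. For $2\le\sigma\le n$, set
\[
L=\left\lceil\frac{(k+\sigma)\ln q}{-\ln(1-\delta)}\right\rceil=O(nq^r),
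\]
and run Algorithms~\ref{alg:enc} and~\ref{alg:dec} with an $L$-scrambler. Then:
\begin{enumerate}
\item For every key, they are an encoder and a decoder with redundancy $r$, and take at most $q^r$ iterations on average over the messages.
\item With probability at least $1-2q^{-\sigma}$ over the key, they take fewer than $L$ iterations on \emph{all} messages.
\end{enumerate}
\end{construction}

For $q=2$, $r=1$, and $\delta=1/2$, we have $L=n-1+\sigma$. Thus $\sigma=2$ gives at most $n$ iterations with probability at least $1/2$, and $\sigma=n$ gives fewer than $2n$ iterations with probability at least $1-2^{1-n}$.

\subsection{Convergence and Time Complexity}

We prove the two assertions in turn, and then build a fast scrambler. The first proof is the disjoint-paths argument of~\cite{BKLY}. For a message $\bv{x}$, denote the words computed by the encoder by
\[
\bv{v}_1=\psi(\bv{x}),\qquad \bv{y}_i=\pi(\bv{v}_i),\qquad \bv{v}_{i+1}=\varphi(\bv{y}_i)\quad\text{if }\bv{y}_i\notin\cC .
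\]

\begin{theorem}
\label{the:correct}
For every permutation $\pi$, the words $\bv{v}_i(\bv{x})$ are distinct over all pairs $(i,\bv{x})$ for which they are defined. Consequently, the first assertion of Construction~\ref{const:universal} holds.
\end{theorem}
\begin{proof}
Suppose that $\bv{v}_i(\bv{x})=\bv{v}_j(\bv{x}')$ with $i\le j$. Canceling the injection $\varphi\circ\pi$ a total of $i-1$ times gives $\psi(\bv{x})=\bv{v}_{j-i+1}(\bv{x}')$. The left side is in $S$, and the image of $\varphi$ avoids $S$. Hence $j=i$, and then $\bv{x}=\bv{x}'$.

The $q^k$ sequences therefore have total length at most $q^n$, which proves termination and the average bound. The decoder visits the words $\bv{v}_i$ in reverse order. It stops at $\bv{v}_1$, the only one of them in $S$, and returns $\bv{x}$ after the same number of iterations as the encoder.
\end{proof}

\begin{theorem}
\label{the:worst}
The second assertion of Construction~\ref{const:universal} holds.
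\end{theorem}
\begin{proof}
Fix $\bv{x}$, and first let $\pi$ be uniformly random. Condition on values $\bv{y}_1,\dots,\bv{y}_{i-1}\notin\cC$. These determine $\bv{v}_1,\dots,\bv{v}_i$, which are distinct by Theorem~\ref{the:correct}. So $\bv{y}_i$ is uniform on $\Sigma^n\setminus\{\bv{y}_1,\dots,\bv{y}_{i-1}\}$. This set contains all of $\cC$, so $\bv{y}_i\in\cC$ with probability at least $\delta$. It follows that
\[
\Pr[\bv{y}_1,\dots,\bv{y}_L\notin\cC]\le(1-\delta)^L\le q^{-k-\sigma}.
\]
This event is decided by at most $L$ adaptive evaluations of $\pi$. For an $L$-scrambler, its probability is therefore at most $q^{-k-\sigma}+q^{-2n}$. Summing over all messages gives $q^{-\sigma}+q^{k-2n}\le2q^{-\sigma}$.
\end{proof}

Polynomial-time almost $L$-wise independent permutations are known~\cite{NR,KNR}. We give a self-contained version that works over every alphabet and has nearly linear evaluation time, so that the average \emph{time} of~\cite{BKLY} is also essentially preserved. It combines table-based hashing in the spirit of~\cite{Siegel}, the Feistel analysis of~\cite{LR,NR}, and error reduction by composition~\cite{KNR}.

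\begin{lemma}
\label{lem:scrambler}
For all $n$ and $L$, there is an $L$-scrambler whose key and lookup tables can be generated in time polynomial in $n$ and $L$, after which $\pi$ and $\pi^{-1}$ can be evaluated in time $n\polylog(nL)$. If $n\ge32$ and $L\le q^{n/8}$, then the key has $O(nL\log(nL))$ bits.
\end{lemma}
\begin{proof}
If $n<32$ or $L>q^{n/8}$, then $N=O(L^8)$, and we tabulate a uniformly random permutation and its inverse. Assume otherwise. Identify $\Sigma$ with the product of the groups $\mathbb{Z}_p$ over the prime factors $p$ of $q$, taken with multiplicity.

\emph{Step 1: round functions.} For $h,m\le n$, we build a random function $F:\Sigma^h\to\Sigma^m$ such that, for any $g\le L$ distinct words $\bv{b}_i$ and any targets $\bv{c}_i$,
\begin{equation}
\label{eq:round}
\Pr[F(\bv{b}_i)=\bv{c}_i\text{ for all }i\le g]\ge(1-1/N)\,q^{-mg}.
\end{equation}
For a factor $p$, let $\mathbb{F}$ be the smallest field of characteristic $p$ with $\abs{\mathbb{F}}\ge2q^2nL^2$, and let $\Tr:\mathbb{F}\to\mathbb{Z}_p$ be the trace. Using a fixed injection $\Sigma\to\mathbb{F}$, read a word $\bv{b}$ as a polynomial $\bv{b}(X)$ of degree less than $n$. Fix distinct $\gamma_1,\dots,\gamma_{2n}\in\mathbb{F}$. The key consists of uniform points $\alpha_1,\dots,\alpha_{2n}\in\mathbb{F}$ and uniform polynomials $R_1,\dots,R_{2n}$ over $\mathbb{F}$ of degree less than $L$, all independent. The $\mathbb{Z}_p^m$-component of $F(\bv{b})$ is
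\[
\Bigl(\Tr\sum_{j=1}^{2n}\gamma_j^{\,i}\,R_j\bigl(\bv{b}(\alpha_j)\bigr)\Bigr)_{i=0}^{m-1}.
\]
Different factors use independent keys.

Call $j$ \emph{good} if $\bv{b}_1(\alpha_j),\dots,\bv{b}_g(\alpha_j)$ are distinct. Each $j$ independently fails to be good with probability at most $\binom L2n/\abs{\mathbb{F}}\le1/(4q^2)$. So at least $n$ indices are good, except with probability at most $4^n(4q^2)^{-n}=N^{-2}$. Fix such points $\alpha_j$, select $m$ good indices, and condition on the polynomials $R_j$ at all other indices. The $mg$ values $R_j(\bv{b}_i(\alpha_j))$ at the selected indices are independent and uniform. The corresponding $m\times m$ Vandermonde matrix is invertible, and $\Tr$ is an additive surjection. Hence the $g$ outputs are independent and uniform. There are at most $N$ prime factors, so~\eqref{eq:round} follows.

We tabulate each $R_j$ on all of $\mathbb{F}$. Evaluating a component of $F$ then takes one multipoint evaluation, $2n$ lookups, and the expansion of a sum $\sum_j c_j/(1-\gamma_jX)$ modulo $X^m$. With fast polynomial arithmetic~\cite{GG}, this takes time $n\polylog(nL)$.

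\emph{Step 2: one Feistel block.} Split a word as $(\bv{a},\bv{b})$, with lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and put $A=q^{\lfloor n/2\rfloor}$. With four independent round functions, map $(\bv{a},\bv{b})$ to $(\bv{c},\bv{d})$ by
\[
\bv{a}'=\bv{a}+F_1(\bv{b}),\quad \bv{b}'=\bv{b}+F_2(\bv{a}'),\quad \bv{c}=\bv{a}'+F_3(\bv{b}'),\quad \bv{d}=\bv{b}'+F_4(\bv{c}).
\]
This is a permutation, inverted by subtracting in reverse order. Fix $L$ distinct inputs $(\bv{a}_i,\bv{b}_i)$ and $L$ distinct outputs $(\bv{c}_i,\bv{d}_i)$. Define $\bv{a}'_i=\bv{a}_i+F_1(\bv{b}_i)$ and $\bv{b}'_i=\bv{d}_i-F_4(\bv{c}_i)$. The block maps each input to its output exactly when
\begin{equation}
\label{eq:middle}
F_2(\bv{a}'_i)=\bv{b}'_i-\bv{b}_i\quad\text{and}\quad F_3(\bv{b}'_i)=\bv{c}_i-\bv{a}'_i\qquad\text{for all }i.
\end{equation}
For a uniformly random $F_1$ and $i\ne j$, the equality $\bv{a}'_i=\bv{a}'_j$ is impossible if $\bv{b}_i=\bv{b}_j$, and has probability $1/A$ otherwise. By~\eqref{eq:round}, the $\bv{a}'_i$ are thus distinct with probability at least $(1-1/N)(1-L^2/(2A))$. The same bound holds, independently, for the $\bv{b}'_i$. Given any $F_1,F_4$ for which both events hold, \eqref{eq:middle} has probability at least $(1-1/N)^2N^{-L}$.

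Write $(N)_L=N(N-1)\cdots(N-L+1)$, so that $N^{-L}\ge(1-L^2/N)/(N)_L$. Multiplying these bounds, the block maps the inputs to the outputs with probability at least $(1-\eta)/(N)_L$, where
\[
\eta=6L^2/A\le6q^{1/2-n/4}\le q^{-n/8}.
\]

\emph{Step 3: composition.} Let $\pi$ be the composition of $16$ independent blocks. One block acts on $L$-tuples of distinct words by a doubly stochastic matrix $P$. By Step~2, $P=(1-\eta)U+\eta P'$, where all entries of $U$ equal $1/(N)_L$ and $P'$ is doubly stochastic. Since $UP'=P'U=U^2=U$, we have
\[
P^{16}=(1-\eta^{16})U+\eta^{16}(P')^{16}.
\]
Every entry of $P^{16}$ is therefore at least $(1-q^{-2n})/(N)_L$.

Finally, we may assume that a procedure evaluates $\pi$ at exactly $L$ distinct words. Its rejection event is then a disjoint union of events that prescribe $\pi$ on $L$ words. So it rejects with at least $1-q^{-2n}$ times the probability for a uniformly random permutation, as required.
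\end{proof}

\begin{corollary}
For $r=O(\log n)$, after a polynomial-time setup, Construction~\ref{const:universal} has average time $O(q^r(T+n\polylog n))$ for every key. With probability at least $1-2q^{-\sigma}$, its worst-case time is $O(nq^r(T+n\polylog n))$.
\end{corollary}

\subsection{Optimality}

Fix $\psi$ and $S$, with $\abs{S}=q^k$. An \emph{instance} is a set $\cC$ of size $q^k$ together with a bijection $\varphi:\overline{\cC}\to\overline{S}$. A \emph{forward call} on $\bv{y}$ reports whether $\bv{y}\in\cC$, and returns $\varphi(\bv{y})$ if it is not. A \emph{backward call} on $\bv{v}\notin S$ returns $\varphi^{-1}(\bv{v})$.

\begin{definition}[Black-Box Scheme]
An \emph{$(a,t)$-scheme} is a family of at most $2^a$ deterministic algorithms, indexed by keys. Each takes a message, makes at most $t$ calls, and outputs a word. We require that for every instance, at least one of them computes an injection $\Sigma^k\to\cC$.
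\end{definition}

The key may depend arbitrarily on the instance, computation is free, and no decoder is required. Put
\[
t^*=\frac{k\ln q}{-\ln(1-q^{-r})}.
\]
For $r=o(n)$, Construction~\ref{const:universal} with $\sigma=2$, stopped after $L$ calls, is a scheme with $a=q^{o(n)}$ and $t=(1+o(1))t^*$.

\begin{theorem}
\label{the:lower}
Every $(a,t)$-scheme satisfies $2^a(t+1)>q^n-q^k$. Moreover, if $r=o(n)$ and $a\le q^{o(n)}$, then $t\ge(1/2-o(1))\,t^*$.
\end{theorem}
\begin{proof}
Let $M=q^k$ and $\tau=t+1$. Append to each algorithm a forward call on its own output, so that it makes at most $\tau$ calls. Every permutation $\rho$ of $\Sigma^n$ defines an instance, with $\cC=\rho^{-1}(S)$ and $\varphi$ the restriction of $\rho$ to $\overline{\cC}$.

Suppose that $2^a\tau\le N-M$. Run all of the algorithms on one message, and answer their calls according to a growing partial injection from $\Sigma^n$ to $\overline{S}$. Each call adds at most one pair, and $\abs{\overline{S}}=N-M$, so this is always possible. Extend the partial injection to a permutation $\rho$. On the resulting instance, every algorithm outputs a word outside $\cC$. This contradiction proves the first claim.

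For the second claim, we may assume that $t\le t^*$, so that $\tau\le q^{o(n)}$. Draw $\rho$ uniformly. For some key, the event $G$ that its algorithm computes an injection into $\cC$ has probability at least $2^{-a}$. Run this algorithm on $m=\lceil\sqrt M\rceil$ independent uniform messages, one after another. (This sampling device is in the spirit of~\cite{IK}.) A \emph{discovery} is a forward call on a word of $\cC$ on which no forward call was made before. Let $E$ be the event that all $m$ runs make a discovery.

Expose $\rho$ one pair at a time, as the calls are made. Backward calls never expose a word of $\cC$. Given the messages and all exposed pairs, the next call is therefore a discovery with probability at most
\[
\delta'=\frac{M}{N-m\tau}=(1+o(1))q^{-r}.
\]
So, given the previous runs, a run makes no discovery with probability at least $p=(1-\delta')^\tau$. Hence $\Pr[E]\le(1-p)^m$.

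Now fix $\rho\in G$ and the previous messages. The algorithm is a bijection onto $\cC$, so its next output is uniform on $\cC$. With probability at least $1-m\tau/M$, this word was not discovered in an earlier run, and then the current run discovers it. Therefore
\[
2^{-a}(1-m\tau/M)^m\le\Pr[E]\le(1-p)^m .
\]
If $p\ge2m\tau/M$, then using $1-p\le(1-p/2)^2$ we get $2^{-a}\le(1-p/2)^m\le e^{-pm/2}$, and so $p\le2a/m$. In either case,
\[
(1-\delta')^\tau=p\le\max\{2m\tau/M,\;2a/m\}\le q^{-k/2+o(n)}.
\]
Since $q^{-r}\le1/2$, we have $\ln(1-\delta')=(1+o(1))\ln(1-q^{-r})$. Taking logarithms gives $\tau\ge(1/2-o(1))t^*$, and the claim follows because $t^*\to\infty$.
\end{proof}

In particular, without a key, every black-box encoder needs $q^n-q^k$ calls on some input. A polynomial number of calls requires a key of $n-O(\log n)$ symbols.

\subsection{General Extensions}

Construction~\ref{const:universal} works even when $\abs{\cC}=q^k$, where the encoder must be a bijection. With a little slack, the step function can be dropped. We use part of the message to select a bucket of candidates, and the rest as a rank among the valid candidates. Related uses of hashing and ranking appear in the compression of languages~\cite{GS,TVZ}.

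\begin{construction}[Membership Only]
\label{const:indicator}
Suppose that $\abs{\cC}\ge(1+\varepsilon)q^k$, where $0<\varepsilon\le1$, and that membership in $\cC$ can be tested in time $T$. Let $2\le\sigma\le n$. There is a pair of keyed algorithms with worst-case time $O(L(T+n\polylog(nL)))$, where $L=O(nq^r/\varepsilon^2)$, that form an encoder and a decoder with redundancy $r$ with probability at least $1-2q^{-\sigma}$ over the key.
\end{construction}
\begin{proof}
Let $b=\min\{k,\lceil\log(4(k+\sigma)\varepsilon^{-2}\ln q)\rceil\}$ and $L=q^{b+r}$, and take an $L$-scrambler $\pi$. The \emph{bucket} of $\bv{u}\in\Sigma^{k-b}$ is the list of the $L$ words $\pi(\bv{u}\bv{w})$, ordered by $\bv{w}\in\Sigma^{b+r}$. Read a message as a pair $(\bv{u},j)$ with $1\le j\le q^b$. The encoder outputs the $j$th word of $\cC$ in the bucket of $\bv{u}$. The decoder reads $\bv{u}$ from $\pi^{-1}(\bv{y})$, and scans that bucket to find $j$.

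It suffices that every bucket contain at least $q^b$ words of $\cC$. If $b=k$, the only bucket is $\Sigma^n$, and this is immediate. Otherwise, for a uniformly random $\pi$, the number $X$ of such words in a given bucket is hypergeometric with mean $\nu\ge(1+\varepsilon)q^b$. The Chernoff bound $\Pr[X\le(1-\beta)\nu]\le e^{-\beta^2\nu/2}$ holds for sampling without replacement~\cite{Hoeffding}. With $\beta=\varepsilon/(1+\varepsilon)$, it gives
\[
\Pr[X<q^b]\le e^{-\varepsilon^2q^b/4}\le q^{-k-\sigma}.
\]
The scrambler adds at most $q^{-2n}$. A union bound over at most $q^k$ buckets completes the proof.
\end{proof}

For example, the one-symbol construction of~\cite[Construction~2]{BKLY} assumes an efficiently invertible injection $\overline{\cC}\to\Sigma^{n-1}$. For $q\ge3$, the mere existence of an injection gives $\abs{\cC}\ge2q^{n-1}$, so Construction~\ref{const:indicator} applies without ever evaluating it.

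Our second extension removes both the key and the factor $q^r$. By Theorem~\ref{the:lower}, it has to use the structure of the constraint.

\begin{definition}[Pattern System]
A \emph{pattern} is a set $B\subseteq\Sigma^{e_B}$ with integers $0\le s_B<e_B\le n$ and $c_B$. For $s_B\le\abs{\bv{u}}\le e_B$, let $B(\bv{u})$ be the number of words of $B$ with prefix $\bv{u}$. We require that $B(\bv{u})\le c_B$ whenever $\abs{\bv{u}}=s_B$. A \emph{pattern system} for $\cC$ is a list of patterns such that every word of length $n$ with no prefix in any pattern belongs to $\cC$. Its parameters are
\[
p_B=c_B\,q^{s_B-e_B},\qquad P_t=\sum_{B:\,s_B=t}p_B,\qquad \mu=\sum_Bp_B,\qquad \theta=\max_B\sum_{s_B\le t<e_B}P_t .
\]
\end{definition}

We perform enumerative coding~\cite{Cover} with weights in place of exact counts. When $\mu<1$, this is essentially the signed-count method of~\cite{GSY}, with a potential of Erd\H{o}s--Selfridge type~\cite{ES}. Our addition is to discount the weights so that $\mu$ may be arbitrarily large. The discounted weights are akin to those used by Miller~\cite{Miller} to show that subshifts are nonempty, and the resulting condition is a one-sided local lemma in the spirit of~\cite{Pegden}.

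\begin{construction}[Key-Free]
\label{const:patterns}
Let a pattern system for $\cC$ with $m$ patterns satisfy one of the following:
\begin{enumerate}
\item[(a)] $\mu\le1-q^{-r}$;
\item[(b)] $\theta\le1/4$ and $\mu\le(1-2\theta)^2\,r\ln q$.
\end{enumerate}
Then there are a deterministic encoder and decoder with redundancy $r$. On every input, they evaluate $O(nm)$ counts $B(\bv{u})$ and perform $O(n(m+1))$ arithmetic operations on integers with $O(n+\log(m+1))$ digits.
\end{construction}
\begin{proof}
Define integers $Z_n=1$ and
\[
Z_t=qZ_{t+1}-\sum_{B:\,s_B=t}c_BZ_{e_B}\qquad(0\le t<n).
\]
We first show that all $Z_t$ are positive and that $Z_0\ge q^k$. The numbers $z_t=q^{t-n}Z_t$ satisfy $z_n=1$ and $z_t=z_{t+1}-\sum_{s_B=t}p_Bz_{e_B}$. In case~(a), downward induction gives $1\ge z_t\ge1-\sum_{j\ge t}P_j\ge q^{-r}$.

In case~(b), put $K=1/(1-2\theta)\le2$, and note that $KP_t\le2\theta\le1/2$. We claim that $z_t\ge(1-KP_t)z_{t+1}>0$. If this holds at all larger indices, then each $B$ with $s_B=t$ satisfies
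\[
z_{t+1}\ge z_{e_B}\prod_{t<j<e_B}(1-KP_j)\ge(1-2\theta)z_{e_B}.
\]
Substituting $z_{e_B}\le Kz_{t+1}$ in the recursion proves the claim. Since $1-x\ge e^{-x/(1-x)}$ for $0\le x<1$, we obtain
\begin{equation}
\label{eq:count}
z_0\ge\prod_t(1-KP_t)\ge e^{-K^2\mu},
\end{equation}
which is at least $q^{-r}$.

Next, give each word $\bv{u}$ of length $t\le n$ the integer weight
\[
w(\bv{u})=Z_t-\sum_{B:\,s_B<t\le e_B}B(\bv{u})Z_{e_B}.
\]
The empty word has weight $Z_0$. Suppose that $w(\bv{u})>0$. Then $\bv{u}$ belongs to no pattern, since such a pattern would subtract $Z_t$. So the terms with $e_B=t$ vanish. If also $t<n$, then $\sum_{a\in\Sigma}B(\bv{u}a)=B(\bv{u})$ gives
\begin{equation}
\label{eq:super}
\sum_{a\in\Sigma}w(\bv{u}a)=qZ_{t+1}-\sum_{s_B\le t<e_B}B(\bv{u})Z_{e_B}\ge Z_t-\sum_{s_B<t<e_B}B(\bv{u})Z_{e_B}=w(\bv{u}).
\end{equation}

Order $\Sigma$, and write $w^+=\max\{w,0\}$. The encoder maintains a prefix $\bv{u}$ and an integer $0\le X<w(\bv{u})$. Initially $\bv{u}$ is empty and $X<Z_0$ is the message. At each step, it finds the least symbol $a$ with $X<\sum_{a'\le a}w^+(\bv{u}a')$, which exists by~\eqref{eq:super}. It subtracts $\sum_{a'<a}w^+(\bv{u}a')$ from $X$, and appends $a$ to $\bv{u}$. This preserves the invariant.

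All prefixes of the output have positive weight, so the output is in $\cC$. Its own weight is at most $Z_n=1$, so the final value of $X$ is $0$. The message is therefore the sum of the subtracted amounts, which the decoder recomputes from the codeword. Both algorithms compute at most $qn$ weights, and $0<Z_t\le q^{n-t}$, which gives the stated complexity.
\end{proof}

To intersect several constraints, one concatenates their pattern lists, and the values of $\mu$ add. All codes in the next two sections come from Construction~\ref{const:patterns}. They are thus deterministic, need no key, and run in worst-case polynomial time.

\section{Local Channel Constraints}
\label{sec:local}

A local constraint is given by a set $W\subseteq\Sigma^\ell$, and requires that no window of length $\ell$ belong to $W$. Let $\beta=\abs{W}q^{-\ell}$. The local construction of~\cite{BKLY} uses one redundancy symbol and requires $n\beta\le1/q$.

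\subsection{Proposed Construction}

\begin{construction}[Local]
\label{const:local}
Suppose that the number of words of $W$ with a given prefix can be computed in time polynomial in $n$. If $n\beta\le1-1/q$, then one redundancy symbol suffices. If $\ell\beta\le1/4$, then
\[
\left\lceil\frac{n\beta}{(1-2\ell\beta)^2\ln q}\right\rceil
\]
redundancy symbols suffice.
\end{construction}
\begin{proof}
For each window position $i$, let $B$ consist of the words of length $i+\ell-1$ that end with a word of $W$, and set $s_B=i-1$ and $c_B=\abs{W}$. The counts $B(\bv{u})$ are prefix counts of $W$. We have $\mu\le n\beta$ and $\theta\le\ell\beta$, so Construction~\ref{const:patterns} applies.
\end{proof}

For $\ell=o(n)$, one symbol thus suffices up to $n\beta=(1-o(1))\ln q$. When $\ell=O(\log n)$, exact enumeration is already polynomial~\cite{Ryabko}, with an exponent that grows with $\ell/\log n$. Construction~\ref{const:local} has no exponential dependence on $\ell$.

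\subsection{Applications}

Each local constraint of~\cite{BKLY} has $\mu\le1/2$ at the window length used there, and so needs one redundancy symbol.

\subsubsection{Hamming Weight}

Let $q=2$. If $W$ is defined by Hamming weight, then its prefix counts are sums of binomial coefficients. To require weight at least $p$ in each window, note that $\abs{W}\le(\ell+1)^{p-1}$. Hence $\ell\ge\log n+(p-1)\log(\ell+1)+1$ suffices. To require weight in $[p_1\ell,p_2\ell]$, let $c=\min\{1/2-p_1,\,p_2-1/2\}>0$. Hoeffding's inequality gives $\beta\le2e^{-2c^2\ell}$, so $\ell\ge\ln(4n)/(2c^2)$ suffices. For $n\ge4$, this includes the range $\ell\ge\ln(n)/c^2$ of~\cite{BKLY}.

\subsubsection{Periodicity and Palindromes}

Here we apply Construction~\ref{const:patterns} directly. Each pattern is a system of equalities between coordinates of a window, with $s_B$ just before that window. Its counts are zero or powers of $q$, and can be read from the connected components of the system.

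To forbid periods smaller than $p$, use one pattern for each window and each $p'<p$, with $p_B=q^{p'-\ell}$. Then $\mu\le nq^{p-\ell}\le1/2$ for $\ell\ge\log n+p+1$. To forbid palindromes of length $\ell$, use one pattern per window, so that $\mu\le nq^{-\lfloor\ell/2\rfloor}\le1/2$ for $\lfloor\ell/2\rfloor\ge\log n+1$. Forbidding both lengths $\ell$ and $\ell+1$ excludes all longer palindromes, and gives $\mu\le2/q^2\le1/2$ at $\ell=2\lceil\log n\rceil+4$.

\section{Global Channel Constraints}
\label{sec:global}

We now consider constraints that relate distant parts of a word. We write $\bv{y}_i^j$ for $y_i\cdots y_j$.

\subsection{Repeat-Free}

Let $\cC_{RF}$ be the set of words of length $n$ whose windows of length $\ell$ are all distinct. The encoder of~\cite{BKLY} uses one redundancy symbol at $\ell=2\lceil\log n\rceil+1$, with an average-time guarantee. For $\ell=\lceil a\log n\rceil$ with $1<a<2$, Elishco et al.~\cite{EGYM} gave an efficient encoder of asymptotic rate one. The smallest redundancy we know of for an efficient encoder in that range is $O(n^{(4-a)/3})$, due to Yehezkeally et al.~\cite{YBMY}. Define
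\[
\mu_0=\frac{(q-1)n^2}{2q^{\ell+1}},\qquad \theta_0=\frac{(\ell+1)n}{q^\ell}.
\]

\begin{construction}[Repeat-Free]
\label{const:rf}
Let $2\le\ell<n$. If $q^\ell\ge n^2/2$, then one redundancy symbol suffices for $\cC_{RF}$. If $\theta_0\le1/4$, then
\[
\left\lceil\frac{\mu_0}{(1-2\theta_0)^2\ln q}\right\rceil
\]
redundancy symbols suffice. For $\ell=O(\log n)$, the worst-case time is $O(n^2\polylog n)$.
\end{construction}
\begin{proof}
For $1\le i<j\le n-\ell+1$, let $E_{ij}$ be the condition $\bv{y}_i^{i+\ell-1}=\bv{y}_j^{j+\ell-1}$. The pattern $B_{ij}\subseteq\Sigma^{j+\ell-1}$ requires $E_{ij}$ and, if $i>1$, also $y_{i-1}\ne y_{j-1}$. Any repeat can be shifted left until it has this form, so these patterns describe $\cC_{RF}$ exactly.

Take $s_B=j-2$. Given $\bv{y}_1^{j-2}$, there are $q-1$ choices for $y_{j-1}$ if $i>1$, and $q$ choices if $i=1$. The next $\ell$ symbols are then forced one after another, even when the windows overlap. So $p_B=(q-1)q^{-\ell-1}$ for $i>1$, and $p_B=q^{-\ell}$ for $i=1$. Consequently,
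\begin{equation}
\label{eq:mu}
\mu=\left(\frac{q-1}{q}\binom{n-\ell}{2}+n-\ell\right)q^{-\ell}\le\frac{(q-1)(n-\ell)(n-\ell+3)}{2q^{\ell+1}}\le\mu_0 .
\end{equation}
Also $P_t\le nq^{-\ell}$ and $e_B-s_B=\ell+1$, so $\theta\le\theta_0$. Both claims on redundancy now follow from Construction~\ref{const:patterns}.

Each weight involves $O(n\ell)$ patterns, and each count takes $O(\ell)$ comparisons. Grouping the patterns by $e_B$ leaves $O(\ell)$ operations on long integers for each weight and each $Z_t$. This gives the time bound.
\end{proof}

For binary words, one redundancy bit thus suffices whenever $\ell\ge2\log n-1$. We next show that the redundancy is asymptotically the best possible. When $\mu_0$ is of constant order, the count below is the classical Poisson approximation for repeats~\cite{AMRW}, from which we also take the idea of counting only leftmost repeats. We need the count for growing $\mu_0$ as well.

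We use Janson's form of Suen's inequality~\cite[Theorem~2]{Janson}. Consider finitely many events, each determined by a specified set of independent random variables. Call two distinct events \emph{adjacent} if their sets intersect. Let $\mu$ be the sum of the probabilities of the events, let $\Delta$ be the sum of $\Pr[B\cap B']$ over unordered adjacent pairs, and let $D$ be the largest sum of the probabilities of the neighbors of one event. Then
\begin{equation}
\label{eq:suen}
\Pr[\text{no event occurs}]\le\exp(-\mu+\Delta e^{2D}).
\end{equation}

\begin{theorem}
\label{the:rf}
If $\ell=O(\log n)$ and $\ell-\log n-\log\log n\to\infty$, then
\[
r^*:=n-\log\abs{\cC_{RF}}=(1+o(1))\,\frac{(q-1)n^2}{2q^{\ell+1}\ln q}.
\]
Every encoder has redundancy at least $\lceil r^*\rceil$, and Construction~\ref{const:rf} has redundancy $\lceil(1+o(1))r^*\rceil$.
\end{theorem}
\begin{proof}
The hypotheses give $\theta_0\to0$. The encoder of Construction~\ref{const:patterns} is injective on all integers $0\le X<Z_0$. So $\abs{\cC_{RF}}\ge Z_0$, and~\eqref{eq:count} gives $r^*\le(1+o(1))\mu_0/\ln q$.

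For the converse, regard the patterns $B_{ij}$ as events for a uniform word. Their probabilities are exactly the numbers $p_B$, so $\mu=(1-o(1))\mu_0$ by~\eqref{eq:mu}. Each event depends on two intervals of length at most $\ell+1$, and hence has $O(n\ell)$ neighbors. Thus $D=O(\theta_0)$, and there are $O(n^3\ell)$ adjacent pairs. We bound the joint probability of distinct events $B_{ij}$ and $B_{i'j'}$, using the first case that applies.
\begin{itemize}
\item \emph{$\abs{j-j'}\ge\ell$ or $\abs{i-i'}\ge\ell$.} If $j'\ge j+\ell$, then $\bv{y}_1^{j'-1}$ determines $E_{ij}$, and given this prefix, $E_{i'j'}$ has probability $q^{-\ell}$. The joint probability is at most $q^{-2\ell}$. The other possibilities follow by exchanging the pairs or reading the word from right to left.
\item \emph{$j-i=j'-i'$.} Say $i<i'<i+\ell$. Then $E_{ij}$ forces $y_{i'-1}=y_{j'-1}$, which $B_{i'j'}$ forbids. The joint probability is zero.
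\item \emph{$j-i\ge3\ell$.} The windows at $i,i'$ lie entirely to the left of those at $j,j'$. The equalities in $E_{ij}$ and $E_{i'j'}$ form two matchings from left to right positions, with different shifts. A cycle would alternate between the matchings, and each pair of steps from the left side would move by the same nonzero amount. So there is no cycle. A forest of $2\ell$ equalities holds with probability $q^{-2\ell}$.
\item \emph{Otherwise.} There are $O(n\ell^3)$ such pairs, each with joint probability at most $q^{-\ell}$.
\end{itemize}
Therefore
\[
\Delta=O(n^3\ell q^{-2\ell}+n\ell^3q^{-\ell})=\mu\cdot O(\theta_0+\ell^3/n)=o(\mu).
\]
By~\eqref{eq:suen}, $\abs{\cC_{RF}}\le q^ne^{-(1-o(1))\mu_0}$, which completes the proof.
\end{proof}

The symbolwise variant in~\cite{BKLY} forbids a later window from being a fixed symbol-by-symbol image of an earlier one. For it, use one pattern per pair $i<j$, with $s_B=j-1$ and $c_B=1$. Then $\mu\le n^2q^{-\ell}/2$, so one redundancy symbol suffices for $\ell\ge2\log n$.

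\subsection{Secondary Structure}

Let $\Sigma=\{A,C,G,T\}$. The reverse complement of a word is obtained by reversing it and exchanging $A\leftrightarrow T$ and $C\leftrightarrow G$. The secondary structure constraint forbids two windows of length $\ell$ at different positions, overlapping or not, from being reverse complements. In~\cite{BKLY}, it is encoded at $\ell=2\lceil\log n\rceil+2$ with an average-time guarantee.

\begin{construction}[Secondary Structure]
One redundancy symbol suffices for $\ell=2\lceil\log n\rceil$.
\end{construction}
\begin{proof}
As in~\cite{BKLY}, we reduce overlaps to a local constraint. If overlapping windows at $i<j$ are reverse complements, then $\bv{y}_i^{j+\ell-1}$ is its own reverse complement. Its length is even, since no symbol is its own complement, and is therefore at least $\ell+2$. Its central window of length $\ell+2$ is then also its own reverse complement.

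Forbid this with one pattern per window of length $\ell+2$, with $s_B$ just before the window and $p_B=4^{-\ell/2-1}$. For each pair of disjoint windows at $i<j$, use one pattern with $s_B=j-1$ and $p_B=4^{-\ell}$. Every count is zero or an easily computed power of $4$. We have
\[
\mu\le n\,4^{-\ell/2-1}+\tfrac12n^2\,4^{-\ell}\le\tfrac14+\tfrac12=1-\tfrac1q,
\]
so Construction~\ref{const:patterns}(a) applies.
\end{proof}

\subsection{Almost-Balanced Hamming Weight}

The binary words whose weight differs from $n/2$ by more than $\sqrt n$ form a single pattern, with $s_B=0$ and $e_B=n$. Its counts are binomial sums, and $p_B\le2e^{-2}$ by Hoeffding's inequality. On its own, this constraint can be handled by ordinary enumerative coding. The pattern description also lets us combine it with others. For example, for $2\log n+1\le\ell<n$, the repeat-free patterns have $\mu\le1/8$. Since $2e^{-2}+1/8<1/2$, one redundancy bit enforces both constraints at once.

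\section{Conclusion}
\label{sec:conclusion}

The hypotheses that give efficient average-case encoding in~\cite{BKLY} also give efficient worst-case encoding, with no extra redundancy, once a public key is fixed. In the black-box setting the key is unavoidable, and $\Theta(nq^r)$ calls are necessary and sufficient for $r=o(n)$ and keys of subexponential length. Explicit pattern descriptions remove both the key and the factor $q^r$, and yield repeat-free codes with asymptotically optimal redundancy.

Three questions remain open. First, although almost every key is good, we do not know how to certify a given key efficiently. Second, our upper and lower bounds on the number of calls differ by a factor of two. Third, our key-free repeat-free encoder takes nearly quadratic time, while that of~\cite{BKLY} is nearly linear on average, and it would be useful to close this gap.

\begin{thebibliography}{99}
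\small

\bibitem{ACH} R.~Adler, D.~Coppersmith, and M.~Hassner. Algorithms for sliding block codes. \emph{IEEE Trans. Inf. Theory}, 1983.

\bibitem{AMRW} R.~Arratia, D.~Martin, G.~Reinert, and M.~S. Waterman. Poisson process approximation for sequence repeats, and sequencing by hybridization. \emph{J. Comput. Biol.}, 1996.

\bibitem{BKLY} D.~Bar-Lev, A.~Kobovich, O.~Leitersdorf, and E.~Yaakobi. Universal framework for parametric constrained coding. arXiv:2304.01317, 2023. Conference version in \emph{ISIT}, 2024.

\bibitem{BR} J.~Black and P.~Rogaway. Ciphers with arbitrary finite domains. In \emph{CT-RSA}, 2002.

\bibitem{Cover} T.~M. Cover. Enumerative source encoding. \emph{IEEE Trans. Inf. Theory}, 1973.

\bibitem{EGYM} O.~Elishco, R.~Gabrys, E.~Yaakobi, and M.~M\'edard. Repeat-free codes. \emph{IEEE Trans. Inf. Theory}, 2021. arXiv:1909.05694.

\bibitem{ES} P.~Erd\H{o}s and J.~L. Selfridge. On a combinatorial game. \emph{J. Combin. Theory Ser. A}, 1973.

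\bibitem{FGKM} I.~J. Fair, W.~D. Grover, W.~A. Krzymien, and R.~I. MacDonald. Guided scrambling: a new line coding technique for high bit rate fiber optic transmission systems. \emph{IEEE Trans. Commun.}, 1991.

\bibitem{GSY} R.~Gabrys, S.~Singhvi, and E.~Yaakobi. Making every edit count: efficient binary edit correction at the Gilbert--Varshamov bound. arXiv:2611.04023, 2026.

\bibitem{GG} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.

\bibitem{GS} A.~V. Goldberg and M.~Sipser. Compression and ranking. \emph{SIAM J. Comput.}, 1991.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 1963.

\bibitem{IK} R.~Impagliazzo and V.~Kabanets. Constructive proofs of concentration bounds. In \emph{RANDOM}, 2010.

\bibitem{Janson} S.~Janson. New versions of Suen's correlation inequality. \emph{Random Structures Algorithms}, 1998.

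\bibitem{KNR} E.~Kaplan, M.~Naor, and O.~Reingold. Derandomized constructions of $k$-wise (almost) independent permutations. \emph{Algorithmica}, 2009.

\bibitem{LY} M.~Levy and E.~Yaakobi. Mutually uncorrelated codes for DNA storage. \emph{IEEE Trans. Inf. Theory}, 2019.

\bibitem{LR} M.~Luby and C.~Rackoff. How to construct pseudorandom permutations from pseudorandom functions. \emph{SIAM J. Comput.}, 1988.

\bibitem{Miller} J.~S. Miller. Two notes on subshifts. \emph{Proc. Amer. Math. Soc.}, 2012.

\bibitem{MY} S.~Miracle and S.~Yilek. Reverse cycle walking and its applications. In \emph{ASIACRYPT}, 2016.

\bibitem{NR} M.~Naor and O.~Reingold. On the construction of pseudorandom permutations: Luby--Rackoff revisited. \emph{J. Cryptology}, 1999.

\bibitem{Pegden} W.~Pegden. Highly nonrepetitive sequences: winning strategies from the local lemma. \emph{Random Structures Algorithms}, 2011.

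\bibitem{Ryabko} B.~Ryabko. A general method for the development of constrained codes. arXiv:2405.14570, 2024.

\bibitem{Siegel} A.~Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM J. Comput.}, 2004.

\bibitem{TVZ} L.~Trevisan, S.~Vadhan, and D.~Zuckerman. Compression of samplable sources. \emph{Comput. Complexity}, 2005.

\bibitem{WI} A.~J. van Wijngaarden and K.~A.~S. Immink. Construction of maximum run-length limited codes using sequence replacement techniques. \emph{IEEE J. Sel. Areas Commun.}, 2010.

\bibitem{YBMY} Y.~Yehezkeally, D.~Bar-Lev, S.~Marcovich, and E.~Yaakobi. Generalized unique reconstruction from substrings. \emph{IEEE Trans. Inf. Theory}, 2023. arXiv:2210.04471.

\end{thebibliography}

\end{document}
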